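\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{re}{Remark}
\newcommand{\cC}{{\cal C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}

\title{Khovanov homology for virtual knots via a Clifford algebra identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Manturov's theorem that Khovanov homology
with arbitrary coefficients extends to virtual links. The relation
$\partial^2=0$ follows from one identity in a Clifford algebra,
with no enumeration of the faces of the state cube. We also prove
invariance, including all signs, for virtual and twisted virtual
links, and agreement with the usual theory for orientable atoms.
\end{abstract}

A virtual link in the sense of Kauffman \cite{Ka} is given by a
plane diagram with classical and virtual crossings. Diagrams are
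taken up to the {\em generalized Reidemeister moves}: the three
classical moves, and the detour move, which redraws an arc
carrying only virtual crossings.

Khovanov's complex \cite{Kh} is built from maps that merge two
circles or split one. In a virtual diagram, a change of smoothing
may also turn one circle into one circle. Assigning the zero map
to this change gives a complex over $\Z_2$ \cite{Ma0}, but in
general not over $\Z$. Manturov \cite{Ma} found the remedy: the
generator $X$ of a circle should change sign with the orientation
of the circle, and distinct circles should anticommute. His main
theorem says that the result is a complex, that its homology is a
link invariant, and that it extends the earlier theories.

The main difficulty is $\partial^2=0$. In \cite{Ma} it is reduced
to a list of six essential atoms with two vertices, each of which
needs its own calculation. Dye, Kaestner and Kauffman \cite{DKK}
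and Tubbenhauer \cite{Tub} also reduce it to lists of two-crossing
diagrams. The signs are reformulated in \cite{BKM,Nik1}. We have
not been able to consult the text of the recent preprint
\cite{Nik2}, and make no comparison with it.

The proof below uses Manturov's own complex and needs no list of
faces. Its main points are as follows.

\begin{enumerate}
\item It is enough to prove $\partial^2=0$ for Lee's deformation.
There a basis vector orients all edges of the diagram, and the
differential preserves these orientations.

\item We send an oriented circle with edges $x_1,\dots,x_r$ to the
odd part of $(1+x_1)\cdots(1+x_r)$ in the Clifford algebra on the
edges. Merging and splitting at a crossing then become {\bf the
same operator}: multiplication by $a-b$, where $a,b$ are the
incoming edges. Different crossings have different incoming
edges, so these operators anticommute.

\item The signs at a crossing are governed by one marked
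half-edge. With suitable marks, the two sides of the third
Reidemeister move reduce to the same complex, so no signs remain
to be compared.
\end{enumerate}

Several ingredients are borrowed. The deformation and its basis
are due to Lee \cite{Lee}. The splitting of her complex according
to labels on the edges appears in \cite{Weh,BNM}, and is used for
virtual links in \cite{DKK,Tub} to compute Lee homology. Marks at
crossings occur in \cite{Tub}, and Lemma \ref{marks} is a form of
the two lemmas of \cite{Ma}; we prove it here. The cancellations
in the invariance proof follow \cite{Kh,BN}. Lifting a
transposition to a multiple of $a-b$ in a Clifford algebra goes
back to Schur \cite{Sch}, and taking odd parts is akin to the odd
trace on the queer superalgebra, see \cite{Bar,Ber}. The
contribution of this note is the use of the first two points to
prove $\partial^2=0$, and the choice of marks in the third.

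\section{States and atoms. Twisted virtual knots}

Let $K$ be a virtual diagram. From now on, ``crossing'' means
classical crossing. The {\em frame} of $K$ is the four-valent
graph whose vertices are the crossings and whose {\em edges} are
the arcs of $K$ between them. A component without crossings counts
as one closed edge.

The four half-edges at a crossing can be divided into two pairs in
three ways: into opposite pairs, by the $A$-smoothing, and by the
$B$-smoothing. A {\em state} chooses a smoothing at each crossing,
and so divides the edges into {\em circles}. Its {\em height} is
the number of $B$-smoothings. The states are the vertices of a
cube. Changing one smoothing from $A$ to $B$ is a {\em
bifurcation}, of type $2\to1$, $1\to2$ or $1\to1$ according to the
numbers of circles involved.

Attach black discs to the frame along the circles of the all-$A$
state and white discs along those of the all-$B$ state. The
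resulting coloured surface is the {\em atom} of $K$. It carries
the same information as the frame with its three pairings at each
vertex. These data, and the signs of the crossings, are unchanged
by detours. They are also unchanged by {\em virtualization}, which
flanks a crossing by two virtual crossings and keeps its sign.

Call an orientation of the half-edges at a crossing {\em
alternating} if two opposite half-edges point in and the other two
point out. Such an orientation orients the arcs of both
smoothings. We record an oriented circle by the cyclic word of its
edges, {\bf read against the orientation}.

Suppose that the circles of a state are oriented. Exactly two
edges $a,b$ enter a given crossing $c$. Changing the smoothing at
$c$ has the following effect.

\begin{itemize}
\item[(I)] If the orientation at $c$ is alternating, the change
exchanges the successors of $a$ and $b$ and respects the
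orientations of all edges. So it replaces two circles, with words
$\alpha=a\dots$ and $\beta=b\dots$, by one circle with word
$\alpha\beta$, or conversely.

\item[(II)] Otherwise the change joins the head of $a$ to the head
of $b$. If $a,b$ lie on the same circle, this reverses a segment
of that circle, and the bifurcation has type $1\to1$.
\end{itemize}

In particular, for a bifurcation of type $2\to1$ or $1\to2$, each
of the two alternating orientations at $c$ extends to all three
circles involved.

A {\em twisted virtual link} \cite{Vir} is a link in an oriented
thickening of a possibly non-orientable surface, up to
stabilization. Links in ${\bf R}P^3$ are examples. The orientation
of the thickening distinguishes the $A$- and $B$-smoothings and
defines the signs of crossings. Stabilization does not alter these
data, and Reidemeister moves take place in discs. We never use
planarity outside the disc of a move, so everything below applies
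to twisted virtual links as well.

\section{Definition of the complex}

We work over $R=\Z[t]$. Khovanov homology is the case $t=0$.

To a circle $C$ assign the free $R$-module $V_C$ with basis
$1,X_{C,o}$, where $o$ is an orientation of $C$ and
$X_{C,-o}=-X_{C,o}$. To a state assign the tensor product of the
modules of its circles, with the following sign rule. A
decomposable tensor is written $p_1\wedge\dots\wedge p_k$, with
one factor from each circle and the circles in any order;
permuting the factors multiplies it by the sign of the
permutation. Each factor stays attached to its circle, so
$X\wedge X\ne0$.

Let $[[K]]$ be the direct sum of these modules over all states.
Put $\deg 1=1$, $\deg X=-1$, $\deg t=-4$. The {\em grading} of a
tensor is its total degree plus the height of its state.

{\bf Mark} one half-edge at every crossing $c$. The {\em local
orientation} at $c$ is the alternating orientation in which the
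marked half-edge points in. In either smoothing, the arc
containing the mark is the {\em first} arc, and its circle is the
first circle.

Define $\partial_c\colon[[K]]\to[[K]]$ to be zero on a state that
has the $B$-smoothing at $c$, or whose bifurcation at $c$ has type
$1\to1$. In the remaining cases, use the local orientation to
identify the modules of the three circles involved with
$R[X]/(X^2-t)$. Move the factors involved to the front, the first
circle first, keep the other factors, and apply
$$
m(p\wedge q)=pq
\qquad\mbox{or}\qquad
\Delta(p)=X\wedge p+1\wedge Xp .
$$
The output of $\Delta$ is also written with the first circle
first. Thus $\Delta(1)=X\wedge1+1\wedge X$ and
$\Delta(X)=X\wedge X+t\,1\wedge1$. The map
$\partial=\sum_c\partial_c$ raises the height by one and preserves
the grading.

So far $K$ need not be oriented. If it is, and has $n_+$ positive
and $n_-$ negative crossings, put
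$$\cC(K)=[[K]][-n_-]\{n_+-2n_-\},$$
where $[\,\cdot\,]$ shifts the height and $\{\cdot\}$ shifts the
grading. At $t=0$ the graded Euler characteristic of $\cC(K)$ is,
term by term, the state sum for the Jones polynomial.

\begin{re}
Draw each crossing with both strands directed upwards, mark its
upper left half-edge, and put $t=0$. The local orientation then
agrees with the link on the two right half-edges and disagrees on
the two left ones, and the first arc is the upper or the left one.
This is exactly the definition in \cite{Ma}.
\end{re}

\section{Formulation and proof of the main theorem}

\begin{thm}\label{main}
For every virtual diagram $K$ and every choice of marks,
$\partial^2=0$.
\end{thm}

We need two lemmas.

\begin{lm}\label{marks}
Moving the mark at $c$ within its arc of the $A$-smoothing does
not change $\partial_c$. Moving it to the other arc replaces
$\partial_c$ by $-\partial_c$.
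\end{lm}

\begin{proof}
The formulas for $m$ and $\Delta$ are symmetric in the two
circles. By the sign rule, exchanging the first and second circles
therefore negates both maps. Reversing the local orientation
replaces $X$ by $-X$, which preserves $m$ and negates $\Delta$.

Moving the mark to the opposite half-edge keeps the orientation
and exchanges the arcs of both smoothings, so it negates
$\partial_c$. Moving it within its $A$-arc reverses the
orientation and exchanges only the arcs of the $B$-smoothing. Then
$m$ is unchanged and $\Delta$ is negated twice. These two moves
reach all four half-edges.
\end{proof}

Let ${\rm Cl}$ be the Clifford algebra over $\Q$ generated by the
edges of $K$, with $x^2=1$ and $xy=-yx$ for distinct edges $x,y$.
It has a basis of monomials, one for each set of edges. Write
$U=U_0+U_1$ for the decomposition of $U\in{\rm Cl}$ into even and
odd parts. For a nonempty word $\alpha=x_1\dots x_r$ in distinct
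edges, put
$$
\tau(\alpha)=\bigl((1+x_1)\cdots(1+x_r)\bigr)_1
=\sum_{l\ {\rm odd}}\ \sum_{i_1<\dots<i_l}x_{i_1}\cdots x_{i_l}.
$$

\begin{lm}\label{cliff}
The element $\tau(\alpha)$ depends only on the cyclic word
$\alpha$. For pairwise disjoint words, these elements anticommute
and have nonzero product. If $\alpha,\beta$ are disjoint and begin
with $a,b$ respectively, then
\begin{equation}\label{key}
(a-b)\,\tau(\alpha)\tau(\beta)=\tau(\alpha\beta),\qquad
(a-b)\,\tau(\alpha\beta)=2\,\tau(\alpha)\tau(\beta).
\end{equation}
\end{lm}

\begin{proof}
A cyclic permutation of an odd number of letters is even, which
gives the first claim. Odd elements in disjoint sets of generators
anticommute, and the product in question is a nonempty signed sum
of distinct basis monomials.

Let $U$ and $W$ be the products of the factors $1+x$ along
$\alpha$ and $\beta$. Since $a(1+a)=1+a$, we have $aU=U$, hence
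$U_0=aU_1$. Likewise $W_0=bW_1$. Therefore
$$
\tau(\alpha\beta)=U_0W_1+U_1W_0=aU_1W_1+U_1bW_1=(a-b)U_1W_1 .
$$
The second identity follows from $(a-b)^2=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $\partial_c^2=0$. We must show that
\begin{equation}\label{anti}
\partial_c\partial_d+\partial_d\partial_c=0
\end{equation}
on each state with $A$-smoothings at two distinct crossings $c,d$.
The left side preserves the grading, so each of its matrix entries
is an integer times a power of $t$. Hence we may put $t=1$ and
work over $\Q$.

The elements $e_{C,o}=(1+X_{C,o})/2$, for the two orientations
$o$, form a basis of $V_C$. Their products give a basis of
$[[K]]$, defined up to signs and indexed by states with oriented
circles. Each basis vector orients all edges of the frame. Fix an
orientation $\omega$ of the edges, and let $E$ be the span of the
basis vectors that induce $\omega$. Each state contributes at most
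one line to $E$. It suffices to prove (\ref{anti}) on $E$.

If $\omega$ is not alternating at a crossing $c$, then
$\partial_cE=0$. Indeed, if one circle passes through $c$, the
bifurcation has type $1\to1$ by (II). If two circles pass through
$c$, exactly one of them agrees with the local orientation, and
$(1+X)(1-X)=0$.

Suppose that $\omega$ is alternating at $c$, with incoming edges
$a_c,b_c$. Relation (\ref{anti}) is insensitive to the sign of
$\partial_c$, so by Lemma \ref{marks} we may put the mark at the
head of $a_c$. The local orientation now agrees with $\omega$, and
for $e=(1+X)/2$ we have
\begin{equation}\label{lee}
m(e\wedge e)=e,\qquad \Delta(e)=2\,e\wedge e .
\end{equation}
In particular $\partial_cE\subset E$.

So all partial differentials preserve $E$, and both terms of
(\ref{anti}) vanish on $E$ unless $\omega$ is alternating at both
$c$ and $d$. In that case define
$$
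\Phi\colon E\to{\rm Cl},\qquad
\Phi(e_{C_1}\wedge\dots\wedge e_{C_k})=\tau(C_1)\cdots\tau(C_k),
$$
all circles being oriented by $\omega$. By Lemma \ref{cliff}, this
map is well defined and is injective on the line of each state.
Comparing (\ref{lee}) with (\ref{key}) by means of (I), we get
$$\Phi(\partial_cv)=(a_c-b_c)\,\Phi(v)$$
whenever $v\in E$ belongs to a state with the $A$-smoothing at
$c$. The same holds for $d$.

An edge has only one head, so $a_c,b_c,a_d,b_d$ are four distinct
generators. Hence $a_c-b_c$ anticommutes with $a_d-b_d$. For
$v\in E$ in a state with $A$-smoothings at $c$ and $d$, it follows
that $\Phi$ kills $\partial_c\partial_dv+\partial_d\partial_cv$.
This vector lies in the line of a single state, so it is zero.
\end{proof}

\begin{thm}\label{inv}
Up to homotopy equivalence of bigraded complexes over $R$, the
complex $\cC(K)$ is independent of the marks and invariant under
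generalized Reidemeister moves and virtualization. In particular,
its homology $Kh(K)$ at $t=0$, with arbitrary coefficients, is an
invariant of virtual links and of twisted virtual links.
\end{thm}

\begin{proof}
Replacing $\partial_c$ by $-\partial_c$ gives an isomorphic
complex: multiply the states with the $B$-smoothing at $c$ by
$-1$. By Lemma \ref{marks} we may therefore choose the marks
freely. Detours and virtualizations do not change the data used in
the definition. It remains to treat the classical moves.

We shall discard acyclic subcomplexes and quotients. All complexes
that occur are bounded and free, so the resulting
quasi-isomorphisms are homotopy equivalences. Each discarded
complex is a direct sum of modules $M\oplus M'$ for which the
component $M\to M'$ of $\partial$ is bijective. It is acyclic
because it equals $M\oplus\partial M$, with $\partial$ injective
on $M$.

Let a move inside a disc change $K$ into $K'$. For a crossingless
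tangle $T$, write $[[T]]$ for the complex of the diagram obtained
by putting $T$ in this disc. Circles that leave the disc are
identified, together with their orientations, by their parts
outside it. Let $\delta$ be the sum of the $\partial_c$ over the
crossings outside the disc. For a circle $O$ inside the disc,
whose factor we write first,
$$
[[T\sqcup O]]=\bigl(1\wedge[[T]]\bigr)\oplus\bigl(X\wedge[[T]]\bigr),
\qquad \delta(p\wedge u)=-p\wedge\delta u .
$$
The sign arises because $p$ moves past two factors on one side of
$m$ or $\Delta$ and past one on the other. By the definition of
$m$ and $\Delta$ and Lemma \ref{marks}:

\begin{itemize}
\item[(a)] merging $O$ with an arc of $T$ sends $1\wedge u$ to
$\pm u$, and the sign is $+$ if the mark lies on $O$;
\item[(b)] splitting $O$ off an arc of $T$ sends $u$ to
$\pm X\wedge u$ modulo $1\wedge[[T]]$.
\end{itemize}

{\bf The first move.} Let $K$ contain the curl. If the curl is
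positive, $[[K]]$ has the form $[[K'\sqcup O]]\to[[K']]$. The
subcomplex $1\wedge[[K']]\to[[K']]$ is acyclic by (a), and the
quotient is $X\wedge[[K']]$. If the curl is negative, $[[K]]$ has
the form $[[K']]\to[[K'\sqcup O]]$. The subcomplex $1\wedge[[K']]$
has acyclic quotient by (b). Negating a differential does not
change the isomorphism class of a complex, so we obtain
$[[K']]\{-1\}$ and $[[K']][1]\{2\}$ respectively. The
normalization cancels these shifts.

{\bf The second move.} Index the summands of $[[K]]$ by the
smoothings in the disc, with $0$ for $A$ and $1$ for $B$. For a
suitable order of the two crossings we have, up to shifts,
$$
C_{00}=[[T]],\quad C_{10}=[[T\sqcup O]],\quad
C_{01}=[[K']],\quad C_{11}=[[T]].
$$
The subcomplex $G=(1\wedge[[T]])\oplus C_{01}\oplus C_{11}$ has
acyclic quotient by (b). Its subcomplex
$N=(1\wedge[[T]])\oplus C_{11}$ is acyclic by (a). Finally
$G/N=[[K']][1]\{1\}$, and the normalization cancels the shift.

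{\bf The third move.} Number the six ends $1,\dots,6$ around the
disc so that the crossings $x,y,z$ are adjacent to the ends
$\{1,2\},\{3,4\},\{5,6\}$ respectively. The move rotates the
tangle by a half-turn, $i\mapsto i+3$ modulo $6$, and preserves
$n_\pm$.

The smoothing that turns the central triangle into a circle $O$
has either one or two letters $B$. Ignoring orientations, these
two moves are the braid relation
$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ and the
relation obtained by inverting both sides. Each follows from the
other by second moves. So we may assume that this smoothing is $B$
at $x$ and $A$ at $y,z$.

At $y$ and $z$, mark a side of the triangle. At $x$, mark the
half-edge leading to the end $1$. Name the five matchings of the
ends by disjoint arcs as follows:
$$T=(12)(34)(56),\qquad T'=(23)(45)(61),$$
$$P_1=(14)(23)(56),\quad P_2=(25)(34)(61),\quad P_3=(36)(45)(12).$$
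The smoothings at $(x,y,z)$ give these tangles:
$$
\begin{array}{c|c|c|c|c|c|c|c}
000&100&010&001&110&101&011&111\\ \hline
T&T\sqcup O&P_1&P_2&T&T&T'&P_3
\end{array}
$$

Let $G$ be the subcomplex obtained by omitting $C_{000}$ and the
summand $X\wedge[[T]]$ of $C_{100}$. Its quotient is acyclic by
(b). By (a),
$$\partial(1\wedge u)=-1\wedge\delta u+(u,u),\qquad
(u,u)\in C_{110}\oplus C_{101}.$$
So the vectors $1\wedge u$ and $(u,u)$ span an acyclic subcomplex
$N=M\oplus\partial M$ of $G$, where $M=1\wedge[[T]]$. Identify the
quotient of $C_{110}\oplus C_{101}$ by the diagonal with $[[T]]$
through $(u,v)\mapsto u-v$. Then $G/N$ takes the form
\begin{equation}\label{red}
[[P_1]]\oplus[[P_2]]\longrightarrow[[T]]\oplus[[T']]
\longrightarrow[[P_3]] .
\end{equation}
The three terms are shifted by $1,2,3$ in both height and grading,
and $\delta$ acts on each summand.

Each of the six components of the arrows reconnects two arcs. The
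four half-edges at its crossing lead to the four ends of these
arcs. Hence the map is determined by its source, its target, and
the end to which the mark leads. By Lemma \ref{marks}, it depends
only on which arc of the source is first, and negating the map
makes the other arc first. Our marks give:
$$
\begin{array}{c|c|c}
\mbox{component}&\mbox{map}&\mbox{first arc}\\ \hline
P_1\to T&\partial_x\mbox{ on }C_{010}&(14)\\
P_1\to T'&\partial_z\mbox{ on }C_{010}&(14)\\ \hline
P_2\to T&-\partial_x\mbox{ on }C_{001}&(25)\\
P_2\to T'&\partial_y\mbox{ on }C_{001}&(25)\\ \hline
T\to P_3&\partial_z\mbox{ on }C_{110}&(34)\\
T'\to P_3&\partial_x\mbox{ on }C_{011}&(61)
\end{array}
$$
In the third row the mark lies on $(61)$, and the minus sign from
$u-v$ makes $(25)$ first.

The half-turn fixes each $P_i$ and the arcs $(14),(25)$. It
exchanges $T$ with $T'$ and $(34)$ with $(61)$. So it preserves
the list of components with their first arcs. Consequently $K'$,
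with the rotated marks, reduces to the same complex (\ref{red}).
\end{proof}

For an orientable atom, the {\em usual} Khovanov complex
\cite{Kh,Ma0} assigns to each state the ordinary tensor product of
copies of $\Z[X]/(X^2)$, one for each circle. Its maps are $m$ and
$\Delta$, with signs on the edges of the cube that make all faces
anticommute. The $\Z_2$-complex of \cite{Ma0} is defined in the
same way for any atom, without signs and with the zero map for
$1\to1$ bifurcations.

\begin{thm}
Let $t=0$. Modulo $2$, the complex $\cC(K)$ is the $\Z_2$-complex
of $K$. If the atom of $K$ is orientable, $\cC(K)$ is isomorphic
over $\Z$, and hence with any coefficients, to the usual Khovanov
complex.
\end{thm}

\begin{proof}
Modulo $2$ the orientations and the order of the circles play no
role, which proves the first claim.

If the atom is oriented, orient the frame as the boundary of the
black discs. This orientation is alternating at every crossing, so
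by (I) there are no $1\to1$ bifurcations. Mark incoming
half-edges. Every circle of every state is now oriented in
agreement with all local orientations. Ordering the circles of
each state identifies our chain groups with the usual ones. On
each edge $s\to s'$ of the cube, our map is the usual one times a
sign $\varepsilon(s,s')$.

The composite of two consecutive usual maps is nonzero. Indeed,
apart from the edge signs their matrix entries are nonnegative.
The first map sends $1\otimes\dots\otimes1$ to a nonempty sum of
monomials with at most one $X$, and the second kills no such
monomial. Both cubes anticommute and the groups are torsion-free,
so the product of $\varepsilon$ around each face is $1$. The cube
is simply connected, hence
$\varepsilon(s,s')=\eta(s)\eta(s')$ for some signs $\eta(s)$.
Multiplication by $\eta(s)$ on each state is the required
isomorphism.
\end{proof}

\section{Post Scriptum}

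Theorems \ref{main} and \ref{inv} were proved over $\Z[t]$, so
they include Lee's theory for virtual links, at $t=1$.

They also extend to the Frobenius algebra
$\Z[h,t][X]/(X^2-hX-t)$; compare \cite{DKK}. Put
$X_{C,-o}=h-X_{C,o}$ and
$\Delta(p)=X\wedge p+1\wedge(X-h)p$, with $\deg h=-2$. After $2$
is inverted, the substitution $Y=X-h/2$ gives the formulas of
Section 2, with $t+h^2/4$ in place of $t$. Lemma \ref{marks} and
Theorem \ref{main} are matrix identities, so they already hold
over $\Z[h,t]$. Properties (a) and (b) remain true, and the proof
of Theorem \ref{inv} applies unchanged.

The proof of Theorem \ref{main} also explains Manturov's signs.
Once the edges are oriented, a state is a permutation of the
edges, its circles are the cycles, and a bifurcation at an
alternating crossing multiplies it by a transposition $(a\,b)$.
The element $(a-b)/\sqrt2$ lifts this transposition to Schur's
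double cover of the symmetric group, in which lifts of disjoint
transpositions anticommute.

\end{document}
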